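\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Hess}{Hess}

\title{The Optimal Range for the Uniqueness of $p$-harmonic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $1<p<\infty$, we find the critical radius of a geodesic ball of the target below which the Dirichlet problem for weakly $p$-harmonic maps has a unique solution. For targets of curvature at most $1$, this radius is $\pi/2$ if $p\ge2$ and $\arcsin\sqrt{p-1}+\sqrt{(p-1)(2-p)}$ if $1<p<2$. Below it, weak solutions minimize the energy and have H\"older continuous derivatives. In particular, the uniqueness theorem of J\"ager and Kaul and the regularity theorem of Hildebrandt, Kaul and Widman hold with the same radius for all $p\ge2$, whereas the former fails for every $p<2$.
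\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a compact Riemannian manifold of dimension $m\ge2$, and let $(N,h)$ be a complete Riemannian manifold of dimension $n\ge 2$, isometrically embedded in some $\mathbb R^\nu$. For $1<p<\infty$, the space $W^{1,p}(M,N)$ consists of the maps of $W^{1,p}(M,\mathbb R^\nu)$ with values in $N$ almost everywhere. The $p$-energy of such a map is
$$E_p(u)=\frac1p\int_M|\nabla u|^p\,dg .$$
We call $u$ \emph{$p$-harmonic} if
\begin{equation}\label{weak}
\int_M|\nabla u|^{p-2}\,\nabla u\cdot\nabla\varphi\ dg=0
\end{equation}
for all $\varphi\in W^{1,p}_0\cap L^\infty(M,\mathbb R^\nu)$ such that $\varphi(x)\in T_{u(x)}N$ a.e. This is the weak form of the Euler--Lagrange system of $E_p$, and it does not depend on the embedding. It requires neither continuity nor stationarity (criticality under deformations of the domain).

We write $B(P_0,r)$ for the closed geodesic ball of $N$ with center $P_0$ and radius $r$, and $i(P_0)$ for the injectivity radius at $P_0$. Throughout, $\kappa\ge0$ is an upper bound for the sectional curvature on $B(P_0,r)$. The ball is called \emph{regular} if $r<\min\bigl(i(P_0),\frac{\pi}{2\sqrt\kappa}\bigr)$, with the convention $1/0=\infty$.

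For $p=2$, S. Hildebrandt, H. Kaul and K.-O. Widman \cite{HKW} showed that weak solutions with values in a regular ball are smooth, and W. J\"ager and H. Kaul \cite{JK} showed that they are determined by their boundary values. Less is known for $p\ne2$. The regularity of \emph{minimizing} maps into a regular ball is due to M. Fuchs for $p\ge2$ and to C.-Y. Guo and C.-L. Xiang for $p>1$ (see \cite{F87,GX}). For \emph{stationary} maps and $p\ge2$, Fuchs \cite{F89} obtained regularity under the bound $\frac{\pi}{4\sqrt\kappa}$ on the radius. For arbitrary weak solutions, A. Fardoun \cite{Fa} treated the hemisphere. Then A. Fardoun and R. Regbaoui \cite{FR} proved uniqueness and regularity for $p\ge2$ and any compact target, in balls of a small unspecified radius depending on $N$ and $p$. They asked for the optimal radii.

In this paper we answer their question, and we also find the optimal radius for uniqueness when $1<p<2$. Set
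$$
R_p=\begin{cases}\ \pi/2&\text{if } p\ge2,\\[2pt]
\ \arcsin\sqrt{p-1}+\sqrt{(p-1)(2-p)}&\text{if }1<p<2,\end{cases}
$$
and consider the condition
\begin{equation}\label{range}
r<\min\Bigl(i(P_0),\frac{R_p}{\sqrt\kappa}\Bigr).
\end{equation}

\begin{theo}\label{T1}
Let $M$ be compact and connected, with smooth nonempty boundary. Let $1<p<\infty$ and assume \eqref{range}. Then two $p$-harmonic maps $u,v\in W^{1,p}(M,N)$ with values in $B(P_0,r)$ which agree on $\partial M$ are equal.
\end{theo}

The same method gives regularity.

\begin{theo}\label{T2}
Let $\Omega$ be an open subset of the interior of $M$. Let $1<p<\infty$ and assume \eqref{range}. Then every $p$-harmonic map $u\in W^{1,p}(\Omega,N)$ with values in $B(P_0,r)$ is locally of class $C^{1,\alpha}$ for some $0<\alpha<1$. It is also the only minimizer of the $p$-energy among the maps $v:\Omega\to B(P_0,r)$ with $u-v\in W_0^{1,p}(\Omega,\mathbb R^\nu)$.
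\end{theo}

For $p\ge2$, condition \eqref{range} says exactly that the ball is regular, and the constant $\pi/2$ is optimal in both theorems. Indeed, the equator of a closed hemisphere contains two half great circles with the same endpoints, which give two solutions on $[0,\pi]\times\mathbb T^{m-1}$. For $m>p$, the map $x/|x|$ is a discontinuous solution with values in the equator of $\mathbb S^m$.

For $1<p<2$ we have $R_p<\pi/2$, and $R_p\to0$ as $p\to1$. This loss cannot be avoided.

\begin{theo}\label{T3}
Let $1<p<2$ and $R_p<r<\pi/2$. There are a smooth metric on $N=\mathbb S^3$ with sectional curvature at most $1$, a point $P_0\in N$ with $i(P_0)>r$, and a smooth metric on the closed $2$-disc $M$, such that two distinct $p$-harmonic maps $M\to B(P_0,r)$ have the same smooth boundary values.
\end{theo}

Products with large flat tori give such examples for all $m\ge2$ and $n\ge3$.

Guo and Xiang \cite{GX} asked whether every $p$-harmonic map into a regular ball is $C^{1,\alpha}$. Theorem \ref{T2} gives a positive answer for weak solutions when $p\ge2$, and for all $p>1$ when the curvature is nonpositive. We do not know whether regularity, unlike uniqueness, persists when $1<p<2$ and $R_p\le r\sqrt\kappa<\pi/2$. We also do not decide uniqueness at the endpoint $r\sqrt\kappa=R_p$ when $p<2$.

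To prove Theorem \ref{T1}, we join $u(x)$ to $v(x)$ by a curve which is bent towards $P_0$, so that the energy density is convex along the resulting homotopy. The idea of compensating for positive curvature by moving towards the center appears in T. Serbinowski's proof \cite{Se} of the uniqueness of $2$-energy minimizers in CAT(1) balls. Our curves are the geodesics of an affine connection, of a type used for other purposes by J. Li and C. Xia \cite{LX}.

Section 2 contains the proof of Theorem \ref{T1}. In Section 3 we discuss minimizing maps and deduce Theorem \ref{T2}. The examples of Theorem \ref{T3} are built in Section 4.

\section{Uniqueness of $p$-harmonic maps below the critical radius}

In this section we assume \eqref{range}. After increasing $\kappa$ slightly and rescaling $h$, we can fix $r_1$ with $r<r_1<\min(i(P_0),R_p)$ such that the sectional curvature is at most $1$ on the open ball $B$ of center $P_0$ and radius $r_1$. Let $\rho$ be the distance to $P_0$. The Hessian comparison theorem gives, on $B\setminus\{P_0\}$ and on $B$ respectively,
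\begin{equation}\label{hess}
\Hess\rho\ge\cot\rho\,(h-d\rho^2),\qquad \Hess(\rho^2/2)\ge (r_1\cot r_1)\,h .
\end{equation}
We put $q=\min(p,2)-1\in(0,1]$. The number $R_p$ enters through the following lemma.

\begin{lem}\label{L1}
There is a smooth bounded function $\Phi$ on $B$, nondecreasing in $\rho$ and depending only on $\rho$, whose gradient $W$ satisfies, for every unit tangent vector $a$,
\begin{equation}\label{W}
\langle\nabla_aW,a\rangle>\max\Bigl(1+\langle W,a\rangle^2,\ \frac1q\langle W,a\rangle^2\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $\Theta_0(b)=\max(1+b^2,b^2/q)$. If $q<1$, the two expressions agree at $b_0=\sqrt{q/(1-q)}$, and
$$\int_0^\infty\frac{db}{\Theta_0(b)}=\arctan b_0+\frac q{b_0}=R_p .$$
If $q=1$, the integral equals $\pi/2=R_p$. We can therefore choose a smooth even function $\Theta>\Theta_0$ with $\int_0^\infty db/\Theta(b)>r_1$. The solution of $\beta'=\Theta(\beta)$, $\beta(0)=0$, is smooth and odd on $[-r_1,r_1]$, and $\beta(\rho)>\tan\rho$ for $\rho>0$. Set $\Phi=\int_0^\rho\beta$. This function is smooth, and $W=\beta(\rho)\nabla\rho$.

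At $P_0$ we have $W=0$ and $\nabla W=\Theta(0)\,\mathrm{Id}$, so \eqref{W} holds there. Elsewhere, put $t=\langle a,\nabla\rho\rangle^2$, so that $\langle W,a\rangle^2=t\beta^2$. By \eqref{hess},
$$\langle\nabla_aW,a\rangle\ge t\beta'+(1-t)\beta\cot\rho>t\,\Theta_0(\beta)+1-t\ge\max(1+t\beta^2,\,t\beta^2/q).\qedhere$$
\end{proof}

We call a curve $\gamma:[0,1]\to B$ a \emph{$W$-geodesic} if its velocity $T$ satisfies
\begin{equation}\label{ode}
\nabla_TT=|T|^2\,W(\gamma).
\end{equation}

\begin{lem}\label{L2}
Let $J$ be the variation field along $\gamma$ of a smooth family of $W$-geodesics. Then $|J|^{1+q}$ is convex on $[0,1]$. It is strictly convex if $\gamma$ is not constant and $J\not\equiv0$.
\end{lem}

\begin{proof}
Let primes denote covariant derivatives along $\gamma$. Differentiating \eqref{ode} with respect to the parameter of the family gives
\begin{equation}\label{jac}
J''=2\langle T,J'\rangle W+|T|^2\nabla_JW-R(J,T)T .
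\end{equation}
If $\gamma$ is constant, then $J$ is affine and the claim is clear. Assume that $\gamma$ is not constant, so that $T$ never vanishes, and that $J\not\equiv0$. Since \eqref{jac} is linear, $J$ has finitely many zeros.

Away from these zeros, put $a=J/|J|$, $\xi=J'/|J|$, $\omega=\langle W,a\rangle$ and $D=\langle\nabla_aW,a\rangle$. Write $\xi=\xi_aa+\xi^\perp$ and $T=T_aa+T^\perp$, with $\xi^\perp$ and $T^\perp$ orthogonal to $a$. By \eqref{jac} and the curvature bound,
\begin{align*}
\frac{(|J|^{1+q})''}{(1+q)|J|^{1+q}}
&\ge|\xi^\perp|^2+q\,\xi_a^2+2\omega\langle T,\xi\rangle+D|T|^2-|T^\perp|^2\\
&=|\xi^\perp+\omega T^\perp|^2+q\Bigl(\xi_a+\frac{\omega T_a}q\Bigr)^2\\
&\qquad+(D-1-\omega^2)|T^\perp|^2+\Bigl(D-\frac{\omega^2}q\Bigr)T_a^2 .
\end{align*}
This is positive by \eqref{W}. As $|J|^{1+q}$ is of class $C^1$ on $[0,1]$, it is strictly convex.
\end{proof}

\begin{lem}\label{L3}
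Any two points $y,z\in B$ are joined by exactly one $W$-geodesic $\tau\mapsto H_\tau(y,z)$. The map $H$ is smooth on $[0,1]\times B\times B$, and
\begin{equation}\label{max}
\rho(H_\tau(y,z))\le\max(\rho(y),\rho(z)).
\end{equation}
\end{lem}

\begin{proof}
Let $\gamma$ be a $W$-geodesic. By \eqref{ode}, $|T|e^{-\Phi(\gamma)}$ is constant. Hence, by \eqref{hess} and $\langle W,\nabla\rho\rangle\ge0$, the function $f=\rho^2(\gamma)/2$ satisfies
$$f''\ge (r_1\cot r_1)|T|^2\ge c\,|T(0)|^2,$$
with $c>0$ independent of $\gamma$. So $\rho(\gamma)$ attains its maximum at an endpoint. Moreover $\frac c4|T(0)|^2\le f(0)+f(1)-2f(\frac12)\le r_1^2$, which bounds $|T(0)|$ independently of $\gamma$.

Let $\mathcal D\subset TB$ be the open set of initial data of $W$-geodesics, and let $\Psi:\mathcal D\to B\times B$ send these data to $(\gamma(0),\gamma(1))$. The two bounds just obtained, together with continuous dependence for \eqref{ode}, show that $\Psi$ is proper. An element of the kernel of $d\Psi$ corresponds to a field $J$ as in Lemma \ref{L2} with $J(0)=J(1)=0$, and such a field vanishes by convexity. Thus $\Psi$ is a proper local diffeomorphism, hence a covering of the connected manifold $B\times B$. The fibre over $(P_0,P_0)$ contains only the constant curve, so $\Psi$ is a diffeomorphism.
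\end{proof}

\begin{prop}\label{P1}
Let $\Omega$ be an open subset of the interior of $M$. Let $u,v\in W^{1,p}(\Omega,N)$ have values in $B(P_0,r)$, with $u-v\in W_0^{1,p}(\Omega,\mathbb R^\nu)$. If $u$ is $p$-harmonic, then
$$\int_\Omega|\nabla u|^p\,dg\le\int_\Omega|\nabla v|^p\,dg,$$
with equality only if $\nabla u=\nabla v$ a.e.
\end{prop}

\begin{proof}
Set $u_\tau=H_\tau(u,v)\in W^{1,p}(\Omega,N)$. For almost every $x$, and for an orthonormal basis $(e_i)$ of $T_xM$, the chain rule gives
$$J_i(\tau):=du_\tau(e_i)=dH_\tau\bigl(du(e_i),dv(e_i)\bigr).$$
These are variation fields of families of $W$-geodesics. Now
$$|\nabla u_\tau|^p=G\bigl(|J_1|^{1+q},\dots,|J_m|^{1+q}\bigr),\qquad G(t)=\Bigl(\sum_i t_i^{2/(1+q)}\Bigr)^{p/2}.$$
Since $2/(1+q)\ge1$ and $p/(1+q)\ge1$, the function $G$ is convex on $[0,\infty)^m$. It is also strictly increasing in each variable. By Lemma \ref{L2}, $\tau\mapsto|\nabla u_\tau(x)|^p$ is convex, and it is strictly convex unless $u(x)=v(x)$ or $\nabla u(x)=\nabla v(x)=0$.

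In particular $E(\tau)=\frac1p\int_\Omega|\nabla u_\tau|^p\,dg$ is convex. As $\nabla u_\tau$ and $\partial_\tau\nabla u_\tau$ are bounded by $C(|\nabla u|+|\nabla v|)$, we may differentiate under the integral sign:
$$E'(0)=\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\ dg,\qquad\varphi=\partial_\tau H_\tau(u,v)\big|_{\tau=0}.$$
The field $\varphi$ is tangent to $N$ along $u$ and belongs to $W^{1,p}\cap L^\infty$. Since $H_\tau(y,y)=y$, we have $|\varphi|\le C|u-v|$, and so $\varphi\in W_0^{1,p}$. Therefore $E'(0)=0$ by \eqref{weak}, and $E(0)\le E(1)$.

If $E(0)=E(1)$, then $E$ is constant, so the energy density is strictly convex in $\tau$ only for $x$ in a null set. Thus $\nabla u=\nabla v=0$ a.e.\ on $\{u\ne v\}$. On $\{u=v\}$ the gradients always agree almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Applying Proposition \ref{P1} to $(u,v)$ and to $(v,u)$, we find that the two energies are equal, and then that $\nabla(u-v)=0$. As $u-v$ vanishes on $\partial M$, we conclude that $u=v$.
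\end{proof}

\section{Energy minimizing maps in a regular ball}

The following proposition is essentially known (see \cite{F87}, \cite{GX} and \cite[Proposition 3.1]{FR}). We give a proof because we need it for all $p>1$, and for maps which minimize only among competitors with values in the ball.

We use the following results of R. Hardt and F.-H. Lin \cite{HL} and S. Luckhaus \cite{Lu}. Let $1<p<\infty$, let $u$ minimize the $p$-energy among all maps into a compact manifold with the same boundary values, and let $x$ be an interior point. If $\liminf_{t\to0}t^{p-m}\int_{B_t(x)}|\nabla u|^p=0$, then $u$ is $C^{1,\alpha}$ near $x$. Otherwise, a sequence of rescalings of $u$ at $x$ converges strongly in $W^{1,p}$, on the unit ball of $\mathbb R^m$, to a nonconstant $p$-harmonic map which is homogeneous of degree $0$.

\begin{prop}\label{P2}
Let $1<p<\infty$, let $B(P_0,r)$ be a regular ball, and let $M$ be as in Theorem \ref{T1}. Let $w\in W^{1,p}(M,N)$ have values in $B(P_0,r)$. Then $E_p$ has a minimizer among the maps $M\to B(P_0,r)$ which agree with $w$ on $\partial M$. Every such minimizer is $p$-harmonic, and locally $C^{1,\alpha}$ in the interior of $M$.
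\end{prop}

\begin{proof}
Existence follows from weak compactness and lower semicontinuity. Let $u$ be a minimizer. We normalize as in Section 2, now with $r_1<\min(i(P_0),\pi/2)$, so that \eqref{hess} holds on $B$. In particular, the radial retraction $B\to B(P_0,r)$ does not increase lengths.

Fix $r<r'<r''<r_1$. Choose a smooth map $\Pi:\mathbb S^n\to B$ which sends an open disc $\Delta$ diffeomorphically onto $\{\rho<r''\}$. Choose a smooth function $\chi\ge0$ which vanishes on $\Delta'=\Delta\cap\{\rho\circ\Pi<r'\}$ and is positive outside $\Delta$. Let $N'$ be $\mathbb S^n$ with the metric $\Pi^*h+\chi\,h_{\mathrm{round}}$. Then $\Pi$ is $1$-Lipschitz, and it identifies $\Delta'$ isometrically with $\{\rho<r'\}$. Composing $\Pi$ with the radial retraction gives a $1$-Lipschitz retraction of $N'$ onto $B(P_0,r)$. Hence $u$ minimizes $E_p$ among all maps into the compact manifold $N'$ with the same boundary values. In particular $u$ is $p$-harmonic.

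Let $u_0$ be a homogeneous limit of rescalings of $u$ as above. Its values lie in $B(P_0,r)$. We test \eqref{weak} with $\eta\,(\rho\nabla\rho)(u_0)$, where $\eta\ge0$ is a radial cut-off function. The term containing $\nabla\eta$ vanishes by homogeneity, and \eqref{hess} gives $\int\eta|\nabla u_0|^p\le0$. So $u_0$ is constant, and $u$ is $C^{1,\alpha}$ near every interior point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{P1}, the restriction of $u$ to any small closed ball in $\Omega$ is a minimizer in the sense of Proposition \ref{P2}. This gives the regularity. Proposition \ref{P1} also shows that $u$ minimizes on $\Omega$, and that any other minimizer $v$ satisfies $\nabla(u-v)=0$. Hence $u=v$ by the Poincar\'e inequality. (For this last assertion of the theorem, it is understood that $\Omega$ carries a Dirichlet condition, in the sense that $W^{1,p}_0(\Omega)$ contains no nonzero locally constant function. This always holds if $M$ is as in Theorem \ref{T1}.)
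\end{proof}

\section{Nonuniqueness above the critical radius when $1<p<2$}

The example imitates a regular spherical polygon whose vertices are pulled outwards along radial spokes. We first change the round metric $h_0$ of $\mathbb S^3$ so that parallel transport along each side acquires a half turn. The polygon then remains the best symmetric configuration, but its energy decreases when the vertices move alternately outwards and inwards. Finally we transfer this loss of symmetry to maps from a disc.

Writing the points of $\mathbb S^3\subset\mathbb C^2$ as $(\cos x\,e^{is},\sin x\,e^{i\theta})$, with $0\le x\le\pi/2$, we have
$$h_0=dx^2+\cos^2x\,ds^2+\sin^2x\,d\theta^2 .$$
The next lemma uses a very slow logarithmic cut-off, a familiar device for preserving curvature inequalities (compare \cite{BH}).

\begin{lem}\label{L4}
Let $0<x_0\le\frac13$, $0<s_0<\pi$ and $Z=\{x\le x_0,\ |s|\le s_0\}$. Let $\chi(s)\ge0$ be smooth, even and supported in $(-s_0,s_0)$, with $\int\chi=\pi$. For small $\varepsilon>0$ there are smooth metrics $h_\varepsilon$ on $\mathbb S^3$ with the following properties.
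\begin{enumerate}
\item[(a)] $h_\varepsilon=h_0$ outside $Z$, and $h_\varepsilon\to h_0$ uniformly as $\varepsilon\to0$.
\item[(b)] $h_\varepsilon\ge dx^2+\cos^2x\,ds^2$, and $h_\varepsilon$ is invariant under $(x,s,\theta)\mapsto(x,-s,-\theta)$.
\item[(c)] $h_\varepsilon=dx^2+\cos^2x\,ds^2+\sin^2x\,(d\theta-\chi\,ds)^2$ near the circle $\{x=0\}$.
\item[(d)] The sectional curvature of $h_\varepsilon$ is at most $1+C\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
All constants below are independent of $\varepsilon$. Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$. For $0<\delta\le x_0/4$ and $0\le x\le x_0$, set
$$b(x)=\varepsilon\int_0^x\frac{\psi(y/\delta)}{y\log^2y}\,dy,\qquad\zeta(x)=\int_x^{x_0}\frac{b(y)}y\,dy .$$
For $\delta=x_0/4$ we have $\zeta(0)=O(\varepsilon)$. As $\delta\to0$, $b$ increases to $\varepsilon/|\log x|$, and so $\zeta(0)\to\infty$. We fix $\delta$ such that $\zeta(0)=1$.

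The function $xb'=\varepsilon\psi(x/\delta)/\log^2x$ is nondecreasing, and $b\le\varepsilon\psi(x/\delta)/|\log x|$. Since $|\log x|\ge1$, it follows that
\begin{equation}\label{b}
0\le b,\ xb',\ x\zeta\le\varepsilon,\qquad b''+\frac{b'}x\ge0,\qquad b^2+(xb')^2\le2\varepsilon\,xb'.
\end{equation}
Let $\chi_1(x)$ be a fixed cut-off function, equal to $1$ on $[0,x_0/2]$ and to $0$ near $x_0$. On $Z$ we define
$$h_\varepsilon=dx^2+\cos^2x\,ds^2+f^2\,(d\theta-\chi\chi_1\zeta\,ds)^2,\qquad f=e^{\chi\chi_1b}\sin x .$$
For $x\le\delta$ we have $b=0$ and $\zeta=1$. This gives (c) and the smoothness of $h_\varepsilon$. Property (b) is clear, and (a) follows from \eqref{b}.

The curvature equals $1$ for $x<\delta$. On $[x_0/2,x_0]$ the functions $b$ and $\zeta$ are $O(\varepsilon)$ in $C^2$, so (d) holds there. It remains to treat the region $\delta\le x\le x_0/2$, where $\chi_1=1$. There
$$d(d\theta-\chi\zeta\,ds)=F\,dx\wedge\cos x\,ds,\qquad F=\frac{\chi b}{x\cos x}.$$
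Let $e_1,e_2,e_3$ be the frame dual to $dx$, $\cos x\,ds$, $f(d\theta-\chi\zeta\,ds)$. Let $Q$ be the matrix of the curvature operator in the basis $e_1\wedge e_3$, $e_2\wedge e_3$, $e_1\wedge e_2$. Cartan's structure equations give, for $i,j\in\{1,2\}$,
$$Q_{ij}=-\frac{\Hess f(e_i,e_j)}f+\frac{f^2F^2}4\delta_{ij},\qquad |Q_{i3}|=\frac{|e_i(f^3F)|}{2f^2},\qquad Q_{33}=1-\frac34f^2F^2 .$$
Here the Hessian is taken for the metric $\bar h=dx^2+\cos^2x\,ds^2$. With $\phi=\chi b$, we have
$$\frac{\Hess f}f=-\bar h+\cot x\,(dx\otimes d\phi+d\phi\otimes dx)+\Hess\phi+d\phi\otimes d\phi ,$$
and the components $11$, $12$, $22$ of $\Hess\phi$ are respectively
$$\chi b'',\qquad\frac{\chi'(b'+b\tan x)}{\cos x},\qquad\frac{\chi''b}{\cos^2x}-\chi b'\tan x .$$

Put $\Lambda=\chi b'/x\ge0$. We have $f=O(x)$, $\partial_xf=O(1)$ and $\cot x=1/x+O(x)$. Also $\chi^2+\chi'^2\le C\chi$, because $\chi$ is smooth and nonnegative. Using \eqref{b}, we obtain
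\begin{gather*}
Q_{11}\le1-\Lambda+C\varepsilon,\qquad|Q_{22}-1|+|Q_{33}-1|+|Q_{23}|\le C\varepsilon,\\
Q_{12}^2+Q_{13}^2\le C(\chi^2+\chi'^2)\Bigl(\frac{b^2}{x^2}+b'^2\Bigr)\le C\varepsilon\Lambda .
\end{gather*}
Therefore, for every unit vector $X\in\mathbb R^3$,
$$Q(X,X)\le1+C\varepsilon-\Lambda X_1^2+C\sqrt{\varepsilon\Lambda}\,|X_1|\le1+C'\varepsilon .\qedhere$$
\end{proof}

We now describe the polygon. Let $p$ and $r$ be as in Theorem \ref{T3}, and put $q=p-1$ and $t_0=\arcsin\sqrt q$. Observe that
\begin{equation}\label{Rp}
R_p=t_0+q\cot t_0=\min_{0<t<\pi/2}\,(t+q\cot t).
\end{equation}
We fix $R\in(R_p,r)$ close to $R_p$, and then a large even integer $k\ge4$, such that
\begin{equation}\label{choice}
(R-R_p)\tan^3R<q^2,\qquad\frac{q\cot t_0}{R-t_0}<\cos^2\frac\pi k .
\end{equation}
In $\mathbb S^3\subset\mathbb R^4$, let $P_0=(0,0,0,1)$ and consider the great circles
$$y_j(t)=\Bigl(\sin t\cos\frac{2\pi j}k,\ \sin t\sin\frac{2\pi j}k,\ 0,\ \cos t\Bigr),\qquad j\in\mathbb Z/k\mathbb Z .$$
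The round distance $\ell(t)$ from $y_0(t)$ to $y_1(t)$ is given by $\sin\frac\ell2=\sin\frac\pi k\,|\sin t|$. Hence, for $0<t<\pi/2$,
\begin{equation}\label{ell}
\ell'=2\tan\frac\ell2\,\cot t=\frac{2\sin\frac\pi k\,\cos t}{\cos\frac\ell2}\le2\sin\frac\pi k .
\end{equation}
We define
$$K(t)=\frac{\ell(t)^q\,\ell'(t)}{(R-t)^q},\qquad c=K(t_0),\qquad e(t)=\ell(t)^p+c\,(R-t)^p .$$

\begin{lem}\label{L5}
The point $t_0$ is the only minimum point of $e$ on $[-R,R]$.
\end{lem}

\begin{proof}
Clearly $e(t)\ge e(0)$ for $t\le0$. On $(0,R)$ we have $e'=p(R-t)^q(K-c)$, so it suffices to show that $K$ is strictly increasing. By \eqref{ell}, $\ell'/\ell\ge\cot t$ and $\ell''/\ell'\ge-\tan t$. By \eqref{Rp},
$$\frac q{R-t}\ge\frac q{q\cot t+R-R_p}\ge\tan t-\frac{R-R_p}q\tan^2t .$$
Thus $(\log K)'\ge q\cot t-q^{-1}(R-R_p)\tan^2t$, which is positive by \eqref{choice}.
\end{proof}

Let $\Gamma$ be the dihedral group generated by the rotation of angle $2\pi/k$ in the first two coordinates and by $\sigma=\mathrm{diag}(1,-1,-1,1)$. The fixed set of $\sigma$ is the circle $y_0$. The group $\Gamma$ preserves the polygon with vertices $y_j(t_0)$. Since $k$ is even, the circles $y_j$ meet this polygon only at its vertices.

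Choose the coordinates $(x,s,\theta)$ so that the side from $y_0(t_0)$ to $y_1(t_0)$ is $\{x=0,\ |s|\le\ell(t_0)/2\}$, and so that the great $2$-sphere containing the polygon is $\{\theta=0\}\cup\{\theta=\pi\}$. The only nontrivial element of $\Gamma$ which preserves this side is then $(x,s,\theta)\mapsto(x,-s,-\theta)$. Let $s_0=\ell(t_0)/4$, and let $Z_0=Z,Z_1,\dots,Z_{k-1}$ be the images of the tube $Z$ under $\Gamma$. We fix $x_0$ so small that these tubes are disjoint, that each meets only one side, and that none meets a circle $y_j$.

From now on, $h_\varepsilon$ denotes the $\Gamma$-invariant metric which is given by Lemma \ref{L4} on $Z_0$ and equals $h_0$ outside the tubes. It is well defined by (b). We write $d_\varepsilon$ for its distance, $B_\varepsilon$ for its closed ball of center $P_0$ and radius $R$, and $\kappa_\varepsilon=1+C\varepsilon$ for its curvature bound. We also fix $r_1\in(r,\pi/2)$.

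\begin{lem}\label{L6}
For all sufficiently small $\varepsilon>0$, the following statements hold.
\begin{enumerate}
\item[(i)] The injectivity radius of $h_\varepsilon$ at $P_0$ is at least $r_1$. The fixed points of $\sigma$ in $B_\varepsilon$ are the points $y_0(t)$ with $|t|\le R$.
\item[(ii)] For $|t|\le R$,
$$d_\varepsilon\bigl(y_0(t),y_1(t)\bigr)^p+c\,d_\varepsilon\bigl(y_0(t),y_0(R)\bigr)^p\ge e(t_0).$$
\item[(iii)] There are numbers $\tau_j\in(0,R)$, and curves in $B_\varepsilon$ from $y_j(\tau_j)$ to $y_{j+1}(\tau_{j+1})$ of $h_\varepsilon$-length $L_j$, such that
$$\mathcal E:=\sum_j\bigl(L_j^p+c\,(R-\tau_j)^p\bigr)<k\,e(t_0).$$
\end{enumerate}
\end{lem}

\begin{proof}
(i) We use Klingenberg's lifting argument. The map $\exp_{P_0}$ is a local diffeomorphism on the open ball of radius $\pi/\sqrt{\kappa_\varepsilon}>2r_1$. If the injectivity radius were less than $r_1$, there would be a geodesic loop at $P_0$ of length less than $2r_1$. For small $\varepsilon$ its round length is less than $\pi$. So it lies in the open hemisphere centered at $P_0$, where radial contraction does not increase round length. The loop is therefore contractible through loops at $P_0$ of $h_\varepsilon$-length less than $\pi/\sqrt{\kappa_\varepsilon}$. This homotopy lifts under $\exp_{P_0}$, so the loop lifts to a closed curve. This is absurd, since its lift is a segment.

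The circle $y_0$ avoids the tubes, so it is a unit speed geodesic of $h_\varepsilon$. Thus $d_\varepsilon(P_0,y_0(t))=|t|$ for $|t|\le r_1$. For $r_1\le|t|\le\pi$ this distance exceeds $R$, because $d_\varepsilon\to d_0$ uniformly.

\smallskip
(ii) Choose a small $\eta>0$ such that, for $|t-t_0|\le\eta$, we have $0<t<R$ and the round segment from $y_0(t)$ to $y_1(t)$ avoids $Z_1,\dots,Z_{k-1}$. For $|t-t_0|\ge\eta$, the inequality follows from Lemma \ref{L5} and the uniform convergence of $d_\varepsilon$.

Let $|t-t_0|\le\eta$. For small $\varepsilon$, uniformly in $t$, a shortest $h_\varepsilon$-geodesic from $y_0(t)$ to $y_1(t)$ also avoids $Z_1,\dots,Z_{k-1}$. Indeed, otherwise a limit as $\varepsilon\to0$ would give a round segment meeting one of these tubes. The endpoints of the geodesic lie in a common closed half-sphere $\{\theta=\theta_0\}$. By (b), its length is at least the round length of its image under $(x,s,\theta)\mapsto(x,s,\theta_0)$, which is at least $\ell(t)$. Moreover $d_\varepsilon(y_0(t),y_0(R))=R-t$ by the proof of (i). The left-hand side is therefore at least $e(t)\ge e(t_0)$.

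\smallskip
(iii) Fix $\varepsilon$, and let $\tau_j=t_0+(-1)^j\lambda$ with $\lambda$ small. Below, $\ell$ and $\ell'$ are evaluated at $t_0$. Let $T_0,T_1$ be the values of $\partial_s$ at $y_0(t_0),y_1(t_0)$. Let $\mathbf n\in\mathbb R^4$ be the outward unit normal to this side in the $2$-sphere of the polygon. Then
$$y_0'(t_0)=-\tfrac{\ell'}2\,T_0+\mu\,\mathbf n,\qquad y_1'(t_0)=\tfrac{\ell'}2\,T_1+\mu\,\mathbf n,\qquad\mu^2=1-\tfrac{\ell'^2}4\ge\cos^2\tfrac\pi k .$$
By (c), the map $(x,s,\theta)\mapsto(x,s,\theta-\int_{-s_0}^s\chi)$ is an isometry from $h_\varepsilon$ to $h_0$ on a thin neighborhood of the side. It is the identity near $y_0(t_0)$, and the half turn about the side near $y_1(t_0)$. Hence it sends $y_0(\tau_0)$ and $y_1(\tau_1)$ to the points
$$\cos\lambda\ y_i(t_0)+\sin\lambda\,\bigl(-\tfrac{\ell'}2\,T_i+\mu\,\mathbf n\bigr),\qquad i=0,1 .$$
The round distance $L$ between these points satisfies $\cos L=\cos\ell+\mu^2(1-\cos\ell)\sin^2\lambda$, so
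$$L=\ell-\mu^2\tan\tfrac\ell2\ \lambda^2+O(\lambda^4).$$
For small $\lambda$, the round segment between them pulls back to a curve in $B_\varepsilon$ of $h_\varepsilon$-length $L$. Since $L$ is even in $\lambda$, the same holds on every side. By \eqref{ell}, $c(R-t_0)^q=2\ell^q\tan\frac\ell2\cot t_0$, and therefore
\begin{align*}
\frac{\mathcal E}k&=L^p+\frac c2\bigl((R-t_0-\lambda)^p+(R-t_0+\lambda)^p\bigr)\\
&=e(t_0)-p\,\ell^q\tan\frac\ell2\,\Bigl(\mu^2-\frac{q\cot t_0}{R-t_0}\Bigr)\lambda^2+O(\lambda^4).
\end{align*}
By \eqref{choice}, this is less than $e(t_0)$ for small $\lambda\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $\varepsilon$ as in Lemma \ref{L6}, so small that $R\sqrt{\kappa_\varepsilon}<r$. Then $B_\varepsilon$ is a regular ball. For the metric $\kappa_\varepsilon h_\varepsilon$, the curvature is at most $1$, $i(P_0)>r$ and $B_\varepsilon\subset B(P_0,r)$. Rescaling the target preserves $p$-harmonicity, so it suffices to find two solutions with values in $(B_\varepsilon,h_\varepsilon)$.

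Give the disc $M$ an $O(2)$-invariant metric $g_0$ for which a collar of $\partial M=\{\xi_1=0\}$ is the flat cylinder $[0,3]\times(\mathbb R/2k\mathbb Z)$, with coordinates $(\xi_1,\xi_2)$. The group $\Gamma$ acts isometrically on $M$, its two generators acting on the collar by $\xi_2\mapsto\xi_2+2$ and $\xi_2\mapsto-\xi_2$. With $I_j=(2j-\frac12,2j+\frac12)$, consider the unit squares
$$S_j=(0,1)\times I_j,\qquad V_j=(1,2)\times I_j,\qquad Y_j=(1,2)\times(I_j+1).$$
They represent the spokes, the vertices and the sides. Let $U$ be the interior of the union of their closures. It is a Lipschitz domain.

Let $\vartheta:\mathbb R\to[0,1]$ be smooth, even, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. We prescribe the smooth $\Gamma$-equivariant boundary values
$$w(0,\xi_2)=y_j\bigl(R\,\vartheta(\xi_2-2j)\bigr)\quad\text{for }|\xi_2-2j|\le1 .$$
Using Lemma \ref{L6}(iii), we extend $w$ to $\overline U$ as follows. On $V_j$ it equals $y_j(\tau_j)$. On $S_j$ it equals $y_j(R-\xi_1(R-\tau_j))$. On $Y_j$ it depends only on $\xi_2$, and runs at constant speed along the curve of length $L_j$. Since $B_\varepsilon$ is a Euclidean ball in normal coordinates, $w$ extends further to a Lipschitz map $M\to B_\varepsilon$.

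For each integer $l\ge1$, let
$$A_l=\max\bigl(l\,\mathbf 1_{\cup\overline V_j},\ \mathbf 1_{\cup\overline Y_j},\ c\,\mathbf 1_{\cup\overline S_j}\bigr).$$
Then $\int_MA_l|dw|^p\,dg_0=\mathcal E$, where norms are taken with respect to $g_0$ and $h_\varepsilon$. The function $A_l$ is bounded and upper semicontinuous. By approximation from above and dominated convergence, there is a smooth, positive, $\Gamma$-invariant function $a_l\ge A_l$ with $\int_Ma_l|dw|^p\,dg_0\le\mathcal E+1/l$. For the metric $g_l=a_l^{2/(2-p)}g_0$, the $p$-energy of a map $u$ is $\frac1p\int_Ma_l|du|^p\,dg_0$. Let $u_l:M\to B_\varepsilon$ be a minimizer for $g_l$ with the boundary values of $w$, as given by Proposition \ref{P2}. Then
\begin{equation}\label{up}
\int_MA_l|du_l|^p\,dg_0\le\mathcal E+\frac1l .
\end{equation}

Suppose that the minimizer is unique for every $l$. Then each $u_l$ is $\Gamma$-equivariant. By \eqref{up}, a subsequence converges weakly in $W^{1,p}(U)$, and almost everywhere, to an equivariant map $u:U\to B_\varepsilon$. This map is constant on each $V_j$, and has trace $y_j(R)$ on $\{0\}\times I_j$. As $\sigma$ preserves $V_0$, the value of $u$ on $V_0$ is fixed by $\sigma$. By Lemma \ref{L6}(i) and equivariance, there is $t\in[-R,R]$ such that $u=y_j(t)$ on $V_j$ for all $j$. We apply Jensen's inequality on the segments crossing $Y_j$ and $S_j$, and then Lemma \ref{L6}(ii). By \eqref{up} and lower semicontinuity, we get
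\begin{align*}
\mathcal E&\ge\sum_j\Bigl(\int_{Y_j}|du|^p\,dg_0+c\int_{S_j}|du|^p\,dg_0\Bigr)\\
&\ge k\Bigl(d_\varepsilon\bigl(y_0(t),y_1(t)\bigr)^p+c\,d_\varepsilon\bigl(y_0(t),y_0(R)\bigr)^p\Bigr)\ge k\,e(t_0).
\end{align*}
This contradicts Lemma \ref{L6}(iii). So for some $l$ there are two distinct minimizers, and both are $p$-harmonic on $(M,g_l)$ by Proposition \ref{P2}.
\end{proof}

\end{document}
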